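\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\title{Thin knots, twisted patterns, and $\SL(2,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek characterized torus knots in two ways: by the Newton polygon of the enhanced A-polynomial, and by the existence of infinitely many $\SL(2,\C)$-abelian surgeries. We give a short proof of both results. For the first, we replace their constraints from instanton knot homology with a twisting argument for satellites. We then deduce the second from the first by the Riemann--Hurwitz formula.
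\end{abstract}

\maketitle

\section{Introduction}

How much of a knot can be recovered from the $\SL(2,\C)$ representations of its group? One way to approach this question is through Dehn surgery. Call a 3-manifold \emph{$G$-abelian} if its fundamental group has no homomorphism to $G$ with nonabelian image, and call a nontrivial knot \emph{$G$-averse} if infinitely many of its surgeries are $G$-abelian. Sivek and Zentner \cite{sz} conjectured that every $\SU(2)$-averse knot is a torus knot, and Baldwin and Sivek settled the corresponding question for $\SL(2,\C)$. (We count the unknot as a torus knot.)

\begin{theorem}[{\cite[Theorem~1.1]{bs}}]\label{thm:averse}
The knots in $S^3$ with infinitely many $\SL(2,\C)$-abelian surgeries are exactly the torus knots.
\end{theorem}

Another approach is through the A-polynomial \cite{ccgls}, which detects the unknot \cite{dg,bz}. Its enhanced version $\tilde A_K(M,L)$ \cite{nz} records the peripheral eigenvalues of irreducible representations. As in \cite[\S2.3]{bs}, a knot $K$ is \emph{$r$-thin}, for $r\in\Q$, if the Newton polygon of $\tilde A_K$ lies in a line of slope $r$, and \emph{thin} if this holds for some $r\in\Q$.

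\begin{theorem}[{\cite[Theorem~1.2]{bs}}]\label{thm:thin}
The thin knots in $S^3$ are exactly the torus knots.
\end{theorem}

The purpose of this note is to give simpler proofs of both theorems. The original proofs start from the earlier result that $\SU(2)$-averse knots are fibered and have a nonzero limit slope \cite{sz,bs-lspace}. We keep this input, stated as Theorem~\ref{thm:input}, and it is our only use of gauge theory. Baldwin and Sivek go on to combine Li and Ye's theorem on the instanton knot homology of L-space knots \cite{ly} with a nonvanishing theorem in the next-to-top Alexander grading \cite{bs-trefoil}. They compare the resulting constraints with the coefficients of the Alexander polynomial of a satellite. For Theorem~\ref{thm:averse} they then run a second induction, which requires a case analysis of parabolic representations. We need none of these later steps.

\subsection{Proof sketch}

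We begin as in \cite{bs}. A counterexample to Theorem~\ref{thm:thin} of least genus is a fibered satellite $K=P(C)$ in which $C=T_{a,b}$ and $P(U)$ are torus knots, and it is $abw^2$-thin, where $w$ is the winding number.

At this point we look at one more knot: the knot $P_{ab}$ obtained from $P(U)$ by putting $-ab$ full twists in the pattern. Because $C$ is a torus knot, every representation for $P_{ab}$ extends, up to sign, to one for $K$. Thus $P_{ab}$ is thin too. Twisting shifts slopes by $-abw^2$, so $P_{ab}$ is $0$-thin, and hence unknotted. The Torres formula then gives a contradiction.

The relation between satellites of torus knots and twisted patterns is known in winding number zero. It appears in Ruppe's computation of A-polynomials of Whitehead doubles and in Schilder's generalization of it \cite[Theorem~1.10]{schilder}. Our contribution is to use it in nonzero winding number to force a twisted pattern to be unknotted.

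For Theorem~\ref{thm:averse}, we show directly that $\SL(2,\C)$-averse knots are thin. The point is that a function on a fixed punctured curve which omits $0$, $1$, and $\infty$ has bounded degree.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic facts about thin knots, and \S\ref{sec:satellites} contains the twisting argument. Theorems~\ref{thm:thin} and~\ref{thm:averse} are proved in \S\ref{sec:thin} and \S\ref{sec:averse}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $E_K$ for the exterior of $K$, and $\mu,\lambda$ for its meridian and longitude. Slopes $r=p/q$ are written in lowest terms with $q>0$, and we set $\gamma_r=\mu^p\lambda^q$. Representations take values in $\SL(2,\C)$ unless we say otherwise.

\subsection{The A-polynomial}

Let $\Sigma(K)\subset(\C^*)^2$ be the set of pairs $(M,L)$ such that some irreducible representation $\rho$ of $\pi_1(E_K)$ satisfies
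\[ \rho(\mu)=\diag(M,M^{-1}),\qquad \rho(\lambda)=\diag(L,L^{-1}). \]
This is a constructible set of dimension at most one \cite{ccgls,dg}, and $\tilde A_K$ is the reduced defining polynomial of the one-dimensional part of its closure. Thus $\Sigma(K)$ agrees with the curve $\{\tilde A_K=0\}\subset(\C^*)^2$ up to finitely many points. In the Newton polygon, the monomial $L^iM^j$ is placed at $(i,j)$.

\begin{lemma}\label{lem:trace}
For $r=p/q$, the following are equivalent:
\begin{enumerate}
\item $K$ is $r$-thin;
\item $M^pL^q$ takes finitely many values on $\Sigma(K)$;
\item $\tr\rho(\gamma_r)$ takes finitely many values on irreducible representations $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) says that $\tilde A_K$ is a monomial times a polynomial in $M^pL^q$. The level sets of $M^pL^q$ are irreducible curves, so this is equivalent to (2). If $\rho$ is diagonalizable on the peripheral subgroup, then $\rho(\gamma_r)$ has eigenvalues $(M^pL^q)^{\pm1}$; otherwise its trace is $\pm2$. So (2) is equivalent to (3).
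\end{proof}

A hyperbolic knot is not thin. Indeed, the character of a lift of its holonomy lies on a curve of generically irreducible characters on which the trace of every nontrivial peripheral element is nonconstant \cite[Proposition~1.1.1]{cgls}. Torus knots behave quite differently.

\begin{lemma}\label{lem:torus}
Let $a,b\geq2$ be coprime. Then $T_{a,b}$ is $ab$-thin. Moreover, for every $A\in\SL(2,\C)$ there is a representation $\sigma$ of its group with $\sigma(\mu)=A$ and $\sigma(\mu^{ab}\lambda)=\pm I$.
\end{lemma}

\begin{proof}
The group is $\langle u,v\mid u^a=v^b\rangle$, with $\mu^{ab}\lambda=u^a$ and $\mu=u^ev^f$, where $be+af=1$. Irreducible representations send the central element $u^a$ to $\pm I$, which proves the first claim.

If $A=\pm I$, take $\sigma$ to be abelian. Otherwise, let $\xi=e^{\pi i/a}$ and $\eta=e^{\pi i/b}$, and for $z\in\C$ set
\[ \sigma(u)=\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
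\sigma(v)=\begin{pmatrix}\eta&0\\z&\eta^{-1}\end{pmatrix}. \]
Then $\sigma(u)^a=\sigma(v)^b=-I$. The off-diagonal entries of $\sigma(u)^e$ and $\sigma(v)^f$ are $\alpha$ and $\beta z$, where
\[ \alpha=\frac{\xi^e-\xi^{-e}}{\xi-\xi^{-1}}\neq0,\qquad \beta=\frac{\eta^f-\eta^{-f}}{\eta-\eta^{-1}}\neq0, \]
since $a\nmid e$ and $b\nmid f$. So $\sigma(\mu)$ is not central, and its trace is $\alpha\beta z$ plus a constant. Choose $z$ so that this trace is $\tr A$. Noncentral elements of $\SL(2,\C)$ with equal traces are conjugate, so a conjugate of $\sigma$ has the required properties.
\end{proof}

Mirroring takes $r$-thin knots to $(-r)$-thin knots, and the unknot is $r$-thin for all $r$. Thus every torus knot is thin.

\subsection{$\SU(2)$-averse knots}

The following result combines \cite[Theorem~1.1]{sz} with \cite[Theorem~1.10]{bs-lspace}; see also \cite[Corollary~1.3]{sz}.

\begin{theorem}\label{thm:input}
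An $\SU(2)$-averse knot $K$ is fibered. Its $\SU(2)$-abelian slopes form a bounded set with exactly one accumulation point $r(K)$, which is a nonzero rational number.
\end{theorem}

Thin knots are known to be $\SU(2)$-averse \cite[Proposition~10.10]{bs-lspace}. We include a short proof.

\begin{proposition}\label{prop:fibered}
A nontrivial $r$-thin knot $K$ is fibered, and $r=r(K)$. In particular, $r$ is nonzero and is determined by $K$.
\end{proposition}

\begin{proof}
We use the standard fact that there is a neighborhood $W$ of $I\in\SU(2)$ which contains $\rho(\mu)$ for no irreducible $\SU(2)$ representation $\rho$ \cite[Proposition~2.1]{sz}. By Lemma~\ref{lem:trace}, the matrices $\rho(\gamma_r)$ for such $\rho$ have only finitely many eigenvalues, all on the unit circle. By the pigeonhole principle, there are infinitely many positive multiples $k$ of $q$ for which the $k$th powers of these eigenvalues are all so close to $1$ that $\rho(\gamma_r)^{-k}\in W$ for every such $\rho$.

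For these $k$, no irreducible $\SU(2)$ representation kills $\mu\gamma_r^k=\mu^{kp+1}\lambda^{kq}$. This class is primitive because $q\mid k$, and it has slope $r+1/(kq)$. So $K$ has infinitely many $\SU(2)$-abelian slopes converging to $r$, and Theorem~\ref{thm:input} applies.
\end{proof}

\section{Satellite knots and twisted patterns}\label{sec:satellites}

Let $K=P(C)$ be a satellite knot with winding number $w\geq0$. Thus
\[ E_K=E_C\cup_T V, \]
where $C$ is nontrivial, $V$ is the exterior of $P$ in $S^1\times D^2$, and the torus $T$ is not boundary parallel. Let $\mu_C,\lambda_C\subset T$ be the meridian and longitude of $C$. Written multiplicatively, $H_1(V)$ is free abelian on $x=[\mu]$ and $y=[\lambda_C]$, with
\[ [\mu_C]=x^w,\qquad [\lambda]=y^w. \]

For $k\in\Z$, fill $T\subset\partial V$ along $\phi_k=\mu_C^k\lambda_C$. Since $\phi_k$ meets $\mu_C$ once, the result is the exterior of a knot $P_k\subset S^3$ with meridian $\mu$, and $P_0=P(U)$. If $J_k$ is the core of the filling, then $V$ is the exterior of the link $P_k\cup J_k$, whose linking number is $\pm w$. In $H_1(E_{P_k})$ we have $y=x^{-kw}$, so the longitude of $P_k$ is $\mu^{kw^2}\lambda$. Hence
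\begin{equation}\label{eq:slope}
\text{the curve of slope $r$ for $K$ has slope $r-kw^2$ for $P_k$.}
\end{equation}

The first two parts of the next proposition are familiar; compare \cite[\S2]{nz}, \cite[\S10]{sz}, and \cite[Lemma~10.12]{bs-lspace}. The third is the key to our proof.

\begin{proposition}\label{prop:inherit}
Suppose that $K$ is $r$-thin and $w\geq1$. Then:
\begin{enumerate}
\item $C$ is $(r/w^2)$-thin;
\item $P_0$ is $r$-thin;
\item if $C=T_{a,b}$ with $a,b\geq2$, then $P_{ab}$ is $(r-abw^2)$-thin.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be an irreducible representation realizing $(M,L)\in\Sigma(C)$, and choose $m$ with $m^w=M$. The abelian representation of $\pi_1(V)$ given by $x\mapsto\diag(m,m^{-1})$ and $y\mapsto\diag(L,L^{-1})$ agrees with $\sigma$ on $T$. Gluing the two shows that $(m,L^w)\in\Sigma(K)$. Therefore $M^pL^{qw^2}=(m^pL^{wq})^w$ takes finitely many values on $\Sigma(C)$, which proves (1).

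For (2) and (3), let $k=0$ or $k=ab$, respectively. Take an irreducible representation of $\pi_1(E_{P_k})$, viewed as a representation $\rho$ of $\pi_1(V)$ with $\rho(\phi_k)=I$. There is a representation $\sigma$ of $\pi_1(E_C)$ with
\[ \sigma(\mu_C)=\rho(\mu_C),\qquad \sigma(\phi_k)=\epsilon I,\qquad \epsilon=\pm1: \]
for $k=0$ take $\sigma$ abelian, and for $k=ab$ use Lemma~\ref{lem:torus}. Define $\chi:\pi_1(V)\to\{\pm1\}$ by $x\mapsto1$ and $y\mapsto\epsilon$. Then $\chi\rho$ and $\sigma$ agree on $\mu_C$ and $\phi_k$, which generate $\pi_1(T)$, so they glue to an irreducible representation of $\pi_1(E_K)$. Hence $\tr\rho(\gamma_r)$ lies in a finite set independent of $\rho$. We conclude by Lemma~\ref{lem:trace} and \eqref{eq:slope}.
\end{proof}

Now suppose that $K$ is fibered. By the fibering criterion for satellites (\cite[Theorem~4.2]{en}, \cite[Theorem~1]{hms}), we have $w\geq1$, and $V$ fibers over the circle with fiber bounded by $\lambda$ and $w$ parallel copies of $\lambda_C$. Capping off the latter curves gives a fibration of $E_{P_0}$ in which $J_0$ is transverse to the fibers and meets each one $w$ times.

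If $P_0$ is the unknot, then these fibers are disks. In that case $w=1$ would make $V$ an annulus bundle $T^2\times[0,1]$, so that $T$ would be boundary parallel (cf.\ \cite[Corollary~1]{hms}). Thus
\begin{equation}\label{eq:braid}
\text{if $P_0$ is unknotted, then $w\geq2$ and $J_0$ is a closed $w$-braid with axis $P_0$.}
\end{equation}

The first case in the proof below is an instance of Fox's congruence for twisted knots \cite{fox}. The second is an easy special case of a theorem on twisted unknots \cite{kms}, which we prove directly.

\begin{proposition}\label{prop:twist}
Suppose that $K$ is fibered and that $P_n$ is unknotted for some $n\geq2$. Then $P_0$ is neither a nontrivial torus knot $T_{c,d}$ with $cd=nw^2$, nor the unknot.
\end{proposition}

\begin{proof}
Let $D(x,y)\in\Z[H_1(V)]$ be the Alexander polynomial of $V$, and write $\doteq$ for equality up to units. The Torres formula \cite{torres} says that for a two-component link with linking number $\pm w$, setting the meridian of one component equal to $1$ turns $D$ into $1+t+\dots+t^{w-1}$ times the Alexander polynomial of the other. Apply this to the components $P_0$, $P_n$, and $J_0$ of our links. The last two are unknots, so we get
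\begin{align}
D(t,1)&\doteq(1+t+\dots+t^{w-1})\,\Delta_{P_0}(t),\label{eq:t1}\\
D(t,t^{-nw})&\doteq 1+t+\dots+t^{w-1},\label{eq:t2}\\
D(1,t)&\doteq 1+t+\dots+t^{w-1}.\label{eq:t3}
\end{align}

Suppose that $P_0=T_{c,d}$ with $c,d\geq2$ and $cd=nw^2$. Let $\zeta$ be a primitive $nw$-th root of unity. Since $\zeta^w\neq1$, equation \eqref{eq:t2} gives $D(\zeta,1)\neq0$, and then \eqref{eq:t1} gives $\Delta_{P_0}(\zeta)\neq0$. On the other hand, $\zeta^{cd}=1$. We cannot have $\zeta^c=1$, since then $cd=nw^2$ would divide $c^2$, whereas $d\nmid c$. Likewise $\zeta^d\neq1$. So $\zeta$ is a root of
\[ \Delta_{T_{c,d}}(t)\doteq\frac{(t^{cd}-1)(t-1)}{(t^c-1)(t^d-1)}, \]
a contradiction.

Suppose instead that $P_0$ is unknotted. The Alexander polynomial of a closed $w$-braid together with its axis is the characteristic polynomial of the reduced Burau matrix, of size $w-1$, in the variable belonging to the axis \cite{morton}. By \eqref{eq:braid}, we can therefore normalize $D$ so that its monomials $x^iy^j$ all satisfy $0\leq i\leq w-1$. The substitution in \eqref{eq:t2} sends $x^iy^j$ to $t^{i-nwj}$. Monomials with different values of $j$ yield exponents that differ by at least $nw-(w-1)>w-1$, and in particular no cancellation occurs. So \eqref{eq:t2} forces all monomials of $D$ to have the same $j$. This contradicts \eqref{eq:t3}, because $w\geq2$.
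\end{proof}

\section{Thin knots: the proof of Theorem~\ref{thm:thin}}\label{sec:thin}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We saw in \S\ref{sec:prelim} that torus knots are thin. Suppose that some other knot is thin, and let $K$ be such a knot of least genus, say $r$-thin. It is not hyperbolic, so by Thurston's theorem \cite{thurston} it is a satellite $P(C)$. It is fibered by Proposition~\ref{prop:fibered}, so $w\geq1$.

Schubert's inequality \cite[Proposition~2.10]{burde} reads
\[ g(K)\geq g(P_0)+w\,g(C). \]
Together with \eqref{eq:braid}, it shows that $P_0$ and $C$ have smaller genus than $K$. Both are thin by Proposition~\ref{prop:inherit}, so both are torus knots. After mirroring $K$ if necessary, we have $C=T_{a,b}$ with $a,b\geq2$. Set $n=ab$.

A nontrivial knot is thin for at most one slope, by Proposition~\ref{prop:fibered}. Since $C$ is both $n$-thin and $(r/w^2)$-thin, we get $r=nw^2$. For the same reason, the $r$-thin knot $P_0$ is either the unknot or a torus knot $T_{c,d}$ with $cd=nw^2$. Finally, $P_n$ is $0$-thin by Proposition~\ref{prop:inherit}(3), so it is unknotted by Proposition~\ref{prop:fibered}. This contradicts Proposition~\ref{prop:twist}.
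\end{proof}

\section{$\SL(2,\C)$-averse knots: the proof of Theorem~\ref{thm:averse}}\label{sec:averse}

The argument below is in the spirit of Culler--Shalen seminorms \cite{cgls}, which are used in \cite[\S4.2]{bs} to treat $\mathrm{PSL}(2,\C)$. In their place we use the elementary estimate that underlies the Mason--Stothers theorem.

\begin{proposition}\label{prop:averse-thin}
Every $\SL(2,\C)$-averse knot is thin.
\end{proposition}

\begin{proof}
Let $r_i=p_i/q_i$ be an infinite sequence of distinct $\SL(2,\C)$-abelian slopes for $K$. They are also $\SU(2)$-abelian, so by Theorem~\ref{thm:input} they converge to a rational number $r=p/q$. In particular, $q_i\to\infty$.

Fix an irreducible component of the curve $\{\tilde A_K=0\}\subset(\C^*)^2$, and let $X$ be its smooth projective model. Then $M$ and $L$ are meromorphic functions on $X$, and $(M,L)$ takes values in $\Sigma(K)$ outside a finite set $S\subset X$. The function
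\[ f_i=M^{p_i}L^{q_i} \]
omits $0$ and $\infty$ on $X\setminus S$. It also omits $1$ there, since otherwise an irreducible representation would factor through $\pi_1(S^3_{r_i}(K))$.

If $f_i$ is nonconstant, of degree $d_i$, then the Riemann--Hurwitz formula gives
\[ 2g(X)-2\ \geq\ -2d_i+\bigl(3d_i-\#f_i^{-1}\{0,1,\infty\}\bigr)\ \geq\ d_i-\#S. \]
So the $d_i$ are bounded. Hence for each $s\in X$, the integers
\[ \ord_s f_i=p_i\ord_sM+q_i\ord_sL \]
are bounded independently of $i$. Dividing by $q_i$ and taking the limit, we find that $r\ord_sM+\ord_sL=0$. Thus $M^pL^q$ has no zeros or poles on $X$, and is constant. This holds for every component, so $K$ is $r$-thin by Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:averse}]
Every torus knot has infinitely many lens space surgeries \cite{moser}, and these are $\SL(2,\C)$-abelian. Conversely, a nontrivial knot with infinitely many $\SL(2,\C)$-abelian surgeries is thin by Proposition~\ref{prop:averse-thin}, and is therefore a torus knot by Theorem~\ref{thm:thin}.
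\end{proof}

\begin{remark}
The proof only uses that the manifolds $S^3_{r_i}(K)$ have no \emph{irreducible} representations. So it shows slightly more than Theorem~\ref{thm:averse}: if $K$ is not a torus knot, then all but finitely many surgeries on $K$ admit an irreducible $\SL(2,\C)$ representation.
\end{remark}

\end{document}
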